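\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gs}{\gamma_*}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Measure data and supernatural growth]{Measure data for quasilinear elliptic problems with supernatural first-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the nonnegative measures $\mu$ for which $\lambda u-\Delta_pu+|Du|^\gamma=\mu$ has a weak solution in the supernatural regime $\gamma>p>1$. They are the measures that vanish on sets of zero $W^{1,\gs}$-capacity, where $\gs=\gamma/(\gamma-p+1)$. The result covers the Neumann problem and, for $\gs\le N$, the Dirichlet problem. If $N\le1+\gamma+\gs$, we also prove that solutions of the Neumann problem are stable under regularization of such data, with strong convergence of the gradients in $L^\gamma$. For $p\ge2$ this bound on the dimension is sharp.
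\end{abstract}

\maketitle

\section{Introduction}

The Poisson equation can be solved for every finite measure, but a superlinear absorption term restricts the admissible data. By a theorem of Baras and Pierre \cite{BP}, the Dirichlet problem for $-\Delta u+u^q=\mu\ge0$ is solvable exactly when $\mu$ vanishes on the sets of zero $W^{2,q'}$-capacity. We prove the corresponding theorem for
\begin{equation}\label{model}
\lambda u-\operatorname{div}(|Du|^{p-2}Du)+|Du|^\gamma=\mu\quad\text{in }\Omega\subset\R^N,\qquad \gamma>p>1,\quad N\ge2.
\end{equation}
Put $\gs=\gamma/(\gamma-p+1)$. Capacity always means $W^{1,\gs}(\R^N)$-capacity. A measure is \emph{diffuse} if it vanishes on the Borel sets of zero capacity, and \emph{concentrated} if it is carried by such a set. Every finite measure splits uniquely as $\mu=\mu_d+\mu_c$, with $\mu_d$ diffuse and $\mu_c$ concentrated.

Our first result (Theorem \ref{exist}) states that, for finite measures $\mu\ge0$,
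\begin{equation}\label{char}
\eqref{model}\text{ has a weak solution in }W^{1,\gamma}(\Omega)\iff\mu\text{ is diffuse}.
\end{equation}
This holds for the Neumann problem with $\lambda>0$ in $C^2$ domains. It holds for the Dirichlet problem with $\lambda\ge0$ in arbitrary bounded open sets whenever $\gs\le N$, hence whenever $p\le N$.

The second result (Theorem \ref{stab}) concerns the solutions $u_n$ of the Neumann problem with mollified data. For every finite $\mu\ge0$, along subsequences,
\begin{equation}\label{stabintro}
N\le1+\gamma+\gs\implies u_n\text{ converges to a solution with datum }\mu_d,
\end{equation}
and the convergence is strong in $W^{1,\gamma}(\Omega)$ if and only if $\mu$ is diffuse. More generally, uniformly diffuse data give strongly compact solutions. In higher dimensions and for $p\ge2$ this last property fails, and a diffuse part of the datum can be lost in the limit (Theorem \ref{counter}). For the Laplacian, it holds for all $\gamma>2$ precisely when $N\le5$.

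\medskip

Existence for \eqref{model} with $\gamma>p$ has mostly been derived from gradient estimates. For $p=2$ these go back to Lions \cite{Lions}. Maximal $L^q$-regularity for $q>N/\gs$ was obtained in \cite{CG,CV}, and the endpoint $q=N/\gs$ is studied in \cite{Kong}. For the $p$-Laplacian, bounded regular data are treated in \cite{LP}. Cirant, Goffi and Leonori \cite{CGL} proved maximal regularity in convex domains for $p\ge2$ and $q>\max\{N/\gs,2\}$, together with endpoint results, and deduced existence for the Neumann problem. These works allow data of either sign, for which the exponent $N/\gs$ is a genuine obstruction. By \eqref{char}, nonnegative data need no integrability beyond $L^1$ and may be singular measures.

In the theory of measure data, the natural growth $\gamma=p$ was settled by Boccardo, Gallou\"et and Orsina \cite{BGO2}; see also \cite{MP}. There the gradient term is controlled by testing with functions of $u$, which is not possible for $\gamma>p$. Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} proved the necessity in \eqref{char} for all $\gamma>p-1$. They also proved existence for $\gamma<N(p-1)/(N-1)$, and gave two sufficient conditions in the remaining range, where they leave many questions open. Capacitary criteria for the opposite sign of the gradient term, which require small data, are in \cite{HMV,Phuc}. We know of no earlier characterization of the admissible measures for an absorption with $\gamma>p$, even when $p=2$.

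\medskip

The gradient term is bounded in $L^1$, so the issue is whether it concentrates. Our basic tool is the largest $p$-subharmonic minorant $z$ of the solution in a ball. Off the contact set, the mass of $|Du|^\gamma$ is at most that of the datum. On the contact set $Du=Dz$, and $z$ is Lipschitz if the gradient term is weak at the scale of the ball. Iterating this alternative, we bound a Wolff potential of $|Du|^\gamma$ by the same potential of the datum. A level set argument in the manner of \cite{CP,Min} then excludes concentration. The Lipschitz bound for $z$ follows the small perturbation idea of \cite{Savin}.

To start the iteration we must rule out thin tubes along which $u$ lies far below its average. The energy of such tubes produces the threshold $1+\gamma+\gs$, and a tree of them gives the counterexample. To prove \eqref{char} in all dimensions we pin the approximate solutions at finitely many points and add the datum one piece at a time. This uses the H\"older estimate for subsolutions of \cite{CDLP,DP}, and the observation in \cite{DP} that weak solutions may have cusps. The iteration is similar in spirit to convex integration \cite{DLS}.

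\medskip
\textit{Plan of the paper}. Section \ref{s_loc} contains the local compactness theorem on which the positive results rest. We prove \eqref{stabintro} in Section \ref{s_stab} and \eqref{char} in Section \ref{s_ex}. Section \ref{s_count} gives the counterexample.

\section{Local compactness of the gradients}\label{s_loc}

Throughout the paper
\[
\theta=\gamma-p+1>1,\qquad s=\frac{\gamma}{p-1},\qquad \gs=\frac\gamma\theta=\frac{s}{s-1},\qquad\beta=1-\frac1\theta .
\]
Thus $\gamma\beta=\gamma-\gs$ and $\theta=(p-1)(s-1)$. At scale $r$ and slope $\ell$, the ratio of the gradient term to the diffusion is $r\ell^\theta$. We identify functions with measures, extend them by zero, and use the Wolff potential
\[
W^\rho\mu(x)=\int_0^\rho\Big(\frac{\mu(B_t(x))}{t^{N-\gs}}\Big)^{s-1}\frac{dt}{t}.
\]
A bounded sequence $f_n\ge0$ in $L^1$ is \emph{uniformly diffuse} if, for every $\eps>0$, there is $\rho>0$ such that for all large $n$
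\begin{equation}\label{ud}
f_n=g_n+e_n,\qquad g_n,e_n\ge0,\qquad \sup W^\rho g_n\le\eps,\qquad\|e_n\|_{L^1}\le\eps .
\end{equation}
Equi-integrable sequences have this property: take $g_n=\min\{f_n,k\}$. The property is preserved by sums, by multiplication by bounded nonnegative functions, and by bi-Lipschitz changes of variables.

Let $\OO$ be a bounded open set and $\Lambda\ge1$. To allow reflection across a boundary, we consider
\begin{equation}\tag{A}\label{A}
\LL u=\operatorname{div}A(x,Du),\qquad A(x,\xi)=J(x)\,(\mathbf M(x)\xi\cdot\xi)^{\frac{p-2}2}\mathbf M(x)\xi .
\end{equation}
Here $J$ and the symmetric matrix $\mathbf M$ are $\Lambda$-Lipschitz, and $J$ and the eigenvalues of $\mathbf M$ lie in $[\Lambda^{-1},\Lambda]$. This class is preserved by the rescalings $x\mapsto x_0+rx$ with $r\le1$. We study functions $0\le u\in C^1(\OO)$ and $f,h\in L^\infty_{\rm loc}(\OO)$ such that
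\begin{equation}\tag{H}\label{H}
-\LL u+h=f\ge0,\qquad\Lambda^{-1}|Du|^\gamma\le h\le\Lambda(|Du|^\gamma+u)\qquad\text{in }\OO .
\end{equation}
We write $\sigma=f+h$ and assume that
\begin{equation}\tag{B}\label{B}
\|u\|_{W^{1,\gamma}(\OO)}+\sigma(\OO)\le M,
\end{equation}
\begin{equation}\tag{D}\label{D}
\text{either}\quad N\le1+\gamma+\gs\quad\text{or}\quad[u]_{C^{0,\beta}(\OO)}\le M .
\end{equation}

\begin{thm}\label{local}
Let $(u_n,f_n,h_n)$ satisfy \eqref{H}, \eqref{B} and \eqref{D} with the same $\LL$ and $M$. Assume that $f_n=f_n'+f_n''$, where $(f_n')$ is uniformly diffuse and $f_n''\ge0$ converges weakly to a concentrated measure. Then, along a subsequence, $u_n\rightharpoonup u$ in $W^{1,\gamma}(\OO)$, $Du_n\to Du$ a.e., and
\[
|Du_n|^\gamma\rightharpoonup|Du|^\gamma+\omega\quad\text{as measures in }\OO,
\]
where $\omega\ge0$ is concentrated. If $f_n''=0$, then $Du_n\to Du$ in $L^\gamma_{\rm loc}(\OO)$.
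\end{thm}

Unless indicated otherwise, constants in this section depend only on $N,p,\gamma,\Lambda$. We use the following known facts.

\begin{itemize}
\item[(K1)] A signed measure of the form $h+\operatorname{div}V$, with $h\in L^1$ and $V\in L^s$, is diffuse \cite[Theorem 2.1]{BGO1}.
\item[(K2)] Let $\mu\ge0$ be a finite measure. Then $\{W^1\mu=\infty\}$ has zero capacity. If $W^1\mu$ is bounded, then $\mu$ is diffuse \cite[Sections 4.5 and 6.3]{AH}.
\item[(R)] If $\LL w=g\in L^\infty(B_r)$ and $r\le1$, then $w$ satisfies interior $C^{1,\alpha}$ estimates, and
\[
\sup_{B_{r/2}}|Dw|\le Cr^{-1}\osc_{B_r}w+C(r\|g\|_\infty)^{\frac1{p-1}} .
\]
The $C^{1,\alpha}$ estimates hold up to a $C^2$ boundary under $C^2$ Dirichlet data or the homogeneous conormal condition. For $w\in W^{1,p}_0(B_r)$ one has $\|Dw\|_\infty\le C(r\|g\|_\infty)^{1/(p-1)}$. See \cite{DiB,Lieb}.
\item[(G)] If $w_n\rightharpoonup w$ in $W^{1,p}$ and $\LL w_n$ is bounded as a measure, then $Dw_n\to Dw$ a.e. along a subsequence \cite{BM}.
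\end{itemize}
We also use the strong minimum principle for supersolutions, and the bound $\sup_{B_{r/2}}w\le C_\kappa(\fint_{B_r}w^\kappa)^{1/\kappa}$, $\kappa>0$, for nonnegative subsolutions \cite[Chapter 3]{HKM}.

Comparison will always take the following form.
\begin{itemize}
\item[(C)] Let $v,w$ be $C^1$, with $\LL v,\LL w$ locally bounded, and let $v-w$ attain its maximum $m$ on a compact set $K$. Suppose that $K$ is interior to the domain, or that $\LL=\Delta_p$ and both functions satisfy the homogeneous Neumann condition. Then $Dv=Dw$ on $K$, and $\LL v>\LL w$ cannot hold a.e. near $K$.
\end{itemize}
Indeed, for $\varphi=(v-w-m+\eps)^+$ with $\eps$ small, monotonicity of $A$ gives $\int(\LL v-\LL w)\varphi\le0$.

\begin{lemma}\label{kato}
Let $\mu\ge0$ be a finite diffuse measure. There are increasing compact sets $K_j$ with $\mu(\R^N\setminus K_j)\le2^{-j}$ and $\sup W^\rho(\mu|_{K_j})\to0$ as $\rho\to0$. The mollifications of $\mu$ at scales tending to zero form a uniformly diffuse sequence.
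\end{lemma}

\begin{proof}
By (K2) and Egorov's theorem we can choose $K_j$ so that $W^\rho\mu\to0$ uniformly on $K_j$. Let $g=\mu|_{K_j}$. If $x'\in K_j$ is nearest to $x$, then $g(B_t(x))\le\mu(B_{2t}(x'))$. Hence $W^\rho g(x)\le CW^{2\rho}\mu(x')$.

Let $g^\delta$ be the mollification of $g$ at scale $\delta\le\rho$. Then $g^\delta(B_t(x))\le g(B_{2t}(x))$ for $t\ge\delta$, and $g^\delta(B_t(x))\le C(t/\delta)^Ng(B_{2\delta}(x))$ for $t<\delta$. Thus $W^\rho g^\delta\le CW^{4\rho}g$, which gives \eqref{ud}.
\end{proof}

The next two lemmas treat a small gradient term. In both, the function is $C^1$ on $\overline B_1$ and its image under $\LL$ is bounded.

\begin{lemma}\label{growth}
There are $c_0,\eps_*>0$ with the following property. Suppose that $v\ge0$ in $B_1$, that $\LL v\le\eps_*(1+|Dv|^\gamma)$ a.e. in $\{v<1\}$, and that $|\{v\ge1\}|\ge|B_1|/2$. Then $v\ge c_0$ in $B_{1/2}$.
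\end{lemma}

\begin{proof}
Let $E=\{v\ge1\}$, and let $Z\in W^{1,p}_0(B_1)$ solve $-\LL Z=c\mathbf 1_E-\eta$ with $0<\eta\le c$. Fix $c$ so small that $|DZ|\le1/2$, by (R).

We claim that $Z\ge c_0$ in $B_{1/2}$ for suitable $\eta,c_0>0$ independent of $E$ and $\LL$. Otherwise let $\eta\to0$ and use the compactness of the solutions and of the coefficients. The limit solves $-\LL Z=g\ge0$ with $g\not\equiv0$ and zero boundary values, and $\min_{\overline B_{1/2}}Z\le0$. This contradicts the strong minimum principle.

If $Z-v$ had a positive maximum, then near the maximum set we would have $v<1$ and $|Dv|\le1$. For $\eps_*<\eta/2$ this gives $\LL Z=\eta>\LL v$ there, against (C). Hence $v\ge Z$.
\end{proof}

\begin{lemma}\label{lip}
If $\osc_{B_1}z\le1$ and $|\LL z|\le\eps(1+|Dz|^\gamma)$ in $B_1$, with $\eps$ small enough, then $|Dz|\le C$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. Apply Lemma \ref{growth} finitely many times to rescalings of $z$ and $-z$. This gives $\rho=\rho(\delta)$ such that, for small $\eps$, the oscillation of $z$ on $B_\rho(x)$ is at most $\delta$ for every $x\in\overline B_{1/2}$. Mollifying, we find $\psi$ with $|\psi-z|\le\delta$ on $\partial B_{1/2}$ and $\|\psi\|_{C^2}\le C(\delta)$.

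Solve $\LL w^\pm=\mp\eta$ in $B_{1/2}$ with boundary values $\psi\pm\delta$. By (R), $\|w^\pm\|_{C^{1,\alpha}}\le C(\delta)$. By compactness and uniqueness, $w^+-w^-\le3\delta$ if $\eta=\eta(\delta)$ is small. For $\eps$ small in terms of $\delta$ and $\eta$, (C) gives $w^-\le z\le w^+$. The interior estimate then bounds $|Dw^-|$ in $B_{1/4}$ independently of $\delta$. Choosing first $\tau$ and then $\delta$, we obtain
\[
\osc_{B_\tau}z\le C\tau+3\delta\le\tau^\beta .
\]
The function $\tau^{-\beta}z(\tau\,\cdot)$ satisfies the same hypotheses as $z$. Iterating at every point gives $[z]_{C^{0,\beta}(B_{3/4})}\le C$.

Let $x$ maximize $(\frac34-|x|)|Dz(x)|$. Put $d=\frac34-|x|$ and $P=|Dz(x)|$, so that $|Dz|\le2P$ in $B_{d/2}(x)$. Suppose that $Pd\ge2K$, with $K\ge1$. Then $\rho=(K/P)^\theta\le d/2$, and (R) on $B_\rho(x)$ gives
\[
P\le C\rho^{\beta-1}+C(\eps\rho P^\gamma)^{\frac1{p-1}}=\big(CK^{-1}+C(\eps K^\theta)^{\frac1{p-1}}\big)P .
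\]
This is impossible for $K$ large and $\eps$ small.
\end{proof}

From now on $(u,f,h)$ satisfies \eqref{H} and \eqref{B}. Let $\kappa=\frac12\min\{1,p-1\}$. For $B_r(x)\Subset\OO$ and $r\le1$ we set
\[
i(x,r)=\inf_{B_r(x)}u,\qquad a(x,r)=i(x,r)+\frac1r\Big(\fint_{B_r(x)}(u-i(x,r))^\kappa\Big)^{1/\kappa},\qquad\bar\sigma(x,r)=\frac{\sigma(B_r(x))}{r^{N-1}},
\]
and define $\bar g$ in the same way for any measure $g$. We omit $x$ when it is fixed. The following lemma is the main step, and it relies on the sign of $f$.

\begin{lemma}\label{env}
There are $\eps_0,C_0>0$ with the following property. If $\ell\ge\max\{1,a(r)\}$ and $r\ell^\theta\le\eps_0$, then
\begin{equation}\label{mass}
h(B_{r/8})\le f(B_r)+C_0\ell^\gamma r^N .
\end{equation}
Moreover, there is $z\in C^1(B_{r/8})$ with $0\le z\le u$ and $z+|Dz|\le C_0\ell$. For every $\eta>0$ there is $\delta(\eta)>0$ such that $\bar\sigma(r)\le\delta(\eta)\ell^{p-1}$ implies
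\begin{equation}\label{close}
\int_{B_{r/8}}(u-z)^\kappa\le\eta(\ell r)^\kappa r^N,\qquad|\{|Du-Dz|>\eta\ell\}\cap B_{r/8}|\le\eta r^N .
\end{equation}
\end{lemma}

\begin{proof}
Set $U(y)=(u(x+ry)-i(r))/(\ell r)$. Then $U\ge0$, $\fint_{B_1}U^\kappa\le1$ and $-\LL U+\tilde h=\tilde f$, where $(\tilde h,\tilde f)=r\ell^{1-p}(h,f)(x+r\,\cdot)$. In particular
\[
0\le\tilde h\le\Lambda\eps_0(1+U+|DU|^\gamma).
\]

Let $B=B_{1/2}$ and $\chi(t)=\min\{1,(1+t)^+\}$. Solve the monotone problem $\LL Z_j=\tilde h\,\chi(j(Z_j-U))$ with $Z_j-U\in W^{1,p}_0(B)$. Testing with $(Z_j-U)^+$ gives $Z_j\le U$. By (R), a subsequence converges in $C^1_{\rm loc}(B)$ and weakly in $W^{1,p}(B)$ to a function $Z\le U$ with
\[
0\le\LL Z\le\tilde h\,\mathbf 1_{\{Z=U\}} .
\]
Testing with $Z^-$ gives $Z\ge0$. Since $Z$ is a subsolution below $U$, we have $Z\le C$ in $B_{1/4}$. On the contact set $DZ=DU$, so $|\LL Z|\le C\eps_0(1+|DZ|^\gamma)$ in $B_{1/4}$. Lemma \ref{lip} yields $|DZ|\le C$ in $B_{1/8}$. We let $z$ be $Z$ in the original variables.

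Let $w=U-Z$ and $T_kw=\min\{w,k\}$. Since $\LL Z=0$ on $\{w>0\}$,
\begin{equation}\label{test}
\int_{\{w<k\}}(A(y,DU)-A(y,DZ))\cdot Dw+\int_B\tilde h\,T_kw=\int_B\tilde f\,T_kw .
\end{equation}
Dividing by $k$ and letting $k\to0$ gives $\tilde h(\{w>0\})\le\tilde f(B)$. On $\{z=u\}\cap B_{r/8}$ we have $h\le C\ell^\gamma$. This proves \eqref{mass}.

Suppose now that $\int_{B_1}(\tilde f+\tilde h)\le\delta\le1$. Test the equation of $U$ with $\zeta^p(1+U)^{\kappa-p+1}$, where $\zeta$ is a cutoff. Young's inequality gives $\int_B|DU|^p(1+U)^{\kappa-p}\le C$. By the Sobolev inequality, $U^\kappa$ is bounded in $L^q(B)$ for some $q>1$. Also, for $l\ge1$,
\[
\int_{B\cap\{U<2l\}}|DU|^p\le Cl^{p-\kappa}.
\]
For each $\eta'>0$ we have the elementary inequality
\[
|\xi-\xi'|^p\le C_{\eta'}(A(y,\xi)-A(y,\xi'))\cdot(\xi-\xi')+\eta'|\xi|^p .
\]
Together with \eqref{test}, it shows that for fixed $k,l$
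\begin{equation}\label{o1}
\int_{\{w<k,\ U<2l\}}|Dw|^p=o(1)\qquad\text{uniformly as }\delta\to0 .
\end{equation}
Apply the Poincar\'e inequality to $k^{-1}T_kw\cdot\min\{1,(2-U/l)^+\}\in W^{1,p}_0(B)$. We get $|\{w>k\}|\le o(1)+Cl^{-\kappa}$. Hence $w\to0$ in measure, uniformly as $\delta\to0$, and by \eqref{o1} so does $Dw$. Since $0\le w\le U$ and $U^\kappa$ is equi-integrable, \eqref{close} follows.
\end{proof}

We now propagate the smallness of $r\ell^\theta$ to all smaller scales.

\begin{lemma}\label{prop}
There are $\tau\in(0,\frac18]$ and $\eta_1,\eps_1>0$ with the following property. Let $g\ge0$ and $\eps\le\eps_1$, and suppose that
\begin{gather}
f(B_t(x))\le g(B_t(x))+\eta_1\sigma(B_t(x))\qquad\text{for all }t\le r,\label{good1}\\
\max\big\{r(1+a(x,r))^\theta,\ r\bar\sigma(x,r)^{s-1},\ W^{2r}g(x)\big\}\le\eps .\label{good2}
\end{gather}
Put $r_j=\tau^jr$. Then $r_ja(x,r_j)^\theta\le\tau\eps_0$ for all $j\ge0$, and $W^r\sigma(x)\le C\eps$.
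\end{lemma}

\begin{proof}
In the situation of Lemma \ref{env}, on $B_{\tau r}$ we have
\[
u-i(\tau r)\le(u-z)+\osc z,\qquad i(\tau r)\le\sup z+\inf(u-z).
\]
By \eqref{close}, there are $C_1\ge2^{1/(p-1)}$ independent of $\tau$ and $\delta_1=\delta_1(\tau)$ such that $\bar\sigma(r)\le\delta_1\ell^{p-1}$ implies $a(\tau r)\le C_1\ell$. Fix $\tau$ with $\tau C_1^\theta\le1/2$, and set
\[
\eta_1=\tfrac14\tau^{N-1},\qquad\ell_j=\max\big\{1,\ a(r_j),\ (\bar\sigma(r_j)/\delta_1)^{\frac1{p-1}}\big\},\qquad R_j=r_j\ell_j^\theta .
\]
Suppose that $R_j\le\eps_2:=\min\{\tau\eps_0,\delta_1\tau^{N-1}/(2C_0)\}$. Then $a(r_{j+1})\le C_1\ell_j$. By \eqref{mass} and \eqref{good1},
\[
\bar\sigma(r_{j+1})\le\tau^{1-N}\big(2\bar g(r_j)+2\eta_1\delta_1\ell_j^{p-1}+C_0R_j\ell_j^{p-1}\big)\le\delta_1\ell_j^{p-1}+C\bar g(r_j).
\]
Therefore $\ell_{j+1}\le\max\{C_1\ell_j,C\bar g(r_j)^{1/(p-1)}\}$, and so
\[
R_{j+1}\le\tfrac12R_j+Cr_j\bar g(r_j)^{s-1}.
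\]
Now $R_0\le C\eps$ and $\sum_jr_j\bar g(r_j)^{s-1}\le CW^{2r}g(x)\le C\eps$. For small $\eps_1$, induction gives $\sum_jR_j\le C\eps\le\eps_2$. Finally, $W^r\sigma(x)\le C\sum_jR_j$.
\end{proof}

\begin{lemma}\label{level}
Let $\mathcal G$ be a Borel set of points satisfying the assumptions of Lemma \ref{prop} with the same $r$ and $\eps$. For every small $\eta>0$ there is $L=L(\eta,r,M)$ such that
\[
\int_{\mathcal G\cap\{|Du|>L\}}|Du|^\gamma\le C(M)\,(\eta+C_\eta\eps).
\]
\end{lemma}

\begin{proof}
Put $\mathcal M(x)=\sup_{t\le r/8}\bar\sigma(x,t)$. We first show that
\begin{equation}\label{frac}
\int_{\mathcal G}\mathcal M^s\le C\eps M .
\end{equation}
We have $\mathcal M(x)^s\le C\int_0^{r/4}\bar\sigma(x,t)^s\,dt/t$. By Fubini's theorem,
\[
\int_{\mathcal G}\mathcal M^s\le C\int\!\!\int_0^{r/4}t^{-(N-1)s}\int_{\mathcal G\cap B_t(y)}\sigma(B_t(x))^{s-1}\,dx\,\frac{dt}t\,d\sigma(y).
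\]
Let $y'\in\overline{\mathcal G}$ be nearest to $y$. In the inner integral $B_t(x)\subset B_{3t}(y')$. Thus the integrand with respect to $d\sigma(y)$ is at most $CW^r\sigma(y')$. By Lemma \ref{prop} and lower semicontinuity this is at most $C\eps$, which proves \eqref{frac}.

Let $\delta=\delta(\eta)$ be as in Lemma \ref{env}. Choose $\ell_0=\ell_0(\eta,r,M)\ge1$ so that $a(x,r)\le\ell_0$ and $\bar\sigma(x,r)\le\delta\ell_0^{p-1}$ on $\mathcal G$. Since $u$ is $C^1$, we have $a(x,t)\to u(x)+c_2|Du(x)|$ as $t\to0$, for a constant $c_2>0$. Set $K=\max\{1/c_2,C_0+1\}$, and for $\ell\ge\ell_0$ let
\[
E_\ell=\{x\in\mathcal G:\ |Du(x)|>K\ell,\ \mathcal M(x)\le\delta\ell^{p-1}\}.
\]
For $x\in E_\ell$, take the first $j\ge0$ with $a(x,r_{j+1})>\ell$. Then $a(x,r_j)\le\ell$, and $r_j\ell^\theta\le\eps_0$ by Lemma \ref{prop}. So Lemma \ref{env} applies on $B_{r_j}(x)$. We claim that, with $B=B_{r_{j+1}}(x)$,
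\[
|B\cap\{|Du|>K\ell\}|\le C\eta|B|,\qquad|B\cap\{u+|Du|>c\ell\}|\ge c|B| .
\]
The first bound follows from \eqref{close}. The second is clear if $i(r_{j+1})>\ell/2$. Otherwise, $a(r_{j+1})>\ell$ and \eqref{close} force $\osc_Bz\ge\ell r_{j+1}/4$ for small $\eta$. Morrey's inequality then gives $\fint_B|Dz|^{2N}\ge c\ell^{2N}$. Since $|Dz|\le C_0\ell$, we have $|Dz|>2c\ell$ on a fixed fraction of $B$, after decreasing $c$. The claim follows from \eqref{close}.

By Besicovitch's covering theorem, $|E_\ell|\le C\eta|\{u+|Du|>c\ell\}|$. Multiply by $\ell^{\gamma-1}$ and integrate over $\ell\ge\ell_0$:
\[
\int_{\mathcal G\cap\{|Du|>2K\ell_0\}}|Du|^\gamma\le C\eta\int_\OO(u+|Du|)^\gamma+C\delta^{-s}\int_{\mathcal G}\mathcal M^s .
\]
We conclude by \eqref{frac}.
\end{proof}

It remains to find a first scale at which \eqref{good2} holds. This is the only place where \eqref{D} is used.

\begin{lemma}\label{start}
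Assume \eqref{D}. For every $\eps>0$ there is $\delta=\delta(\eps,M)>0$, and for every $R\le1$ there is $r=r(\eps,M,R)<R$, with the following property. If $B_R(x)\Subset\OO$ and
\begin{equation}\label{morrey}
\sigma(B_t(x))\le\delta t^{N-\gs}\qquad\text{for }r\le t\le R,
\end{equation}
then $r(1+a(x,r))^\theta\le\eps$.
\end{lemma}

\begin{proof}
Let $m(t)=\fint_{B_t}u$ and $d(t)=m(t)-i(t)$. By \eqref{morrey} and the Poincar\'e inequality,
\begin{equation}\label{poinc}
\Big(\fint_{B_t}|u-m(t)|^\gamma\Big)^{1/\gamma}\le C\delta^{1/\gamma}t^\beta\qquad(r\le t\le R).
\end{equation}
Summing over dyadic scales gives $m(t)\le M'=M'(M,R)$. By Jensen's inequality, $a(r)\le M'+d(r)/r$. It therefore suffices to obtain $d(r)\le\eta r^\beta$, for a given $\eta>0$ and a small $r$.

If $[u]_{C^{0,\beta}}\le M$, compare $u$ with its averages on balls of radius $\rho r$ contained in $B_r$. This gives $d(r)\le C(M\rho^\beta+\rho^{-N}\delta^{1/\gamma})r^\beta$, and we choose first $\rho$ and then $\delta$.

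Assume now that $N\le1+\gamma+\gs$. We claim that for $\delta=\delta(\eta)$ small and $r\le t\le t_0(\eta,M',R)$,
\begin{equation}\label{decay}
d(t)\le\max\{\eta t^\beta,\ d(2t)/4\}.
\end{equation}
Since $d\le M'$ and $2^\beta<2$, a fixed number of iterations of \eqref{decay} proves the lemma.

Suppose that \eqref{decay} fails. Write $d=d(t)$, $m=m(2t)$ and $\ell=d/t\ge\eta t^{-1/\theta}$. Taking $t_0$ small, we may assume that $\ell\ge8+M'$. By \eqref{poinc}, for small $\delta$,
\[
i(t)\le m-\tfrac34d,\qquad i(2t)\ge m-4d .
\]

\emph{Step 1: the minimum on spheres.} For $\varrho\le2t$ let $j(\varrho)=\min\{m,\min_{\partial B_\varrho}u\}$. Let $Z\in W^{1,p}_0(B_\varrho)$ solve $\LL Z=\Lambda(2+M')$. Then $Z\le0$, and $|DZ|\le1$ if $t_0$ is small. By (C), $u\ge j(\varrho)+Z$ in $B_\varrho$. It follows that $Y(\varrho)=j(\varrho)-\varrho$ is nonincreasing and that $Y(\varrho)\le i(\varrho)$. Since $t\le d/8$, on $[t,2t]$ we have
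\[
j(\varrho)=\min_{\partial B_\varrho}u\le m-d/2,
\]
and the total decrease of $Y$ is at most $4d$.

\emph{Step 2: a tube of radius $\ell^{-\theta}$.} Let $c_1=c_1(\eta)$ be small, and note that $\ell^{-\theta}\le\eta^{-\theta}t$. Divide $[t,2t]$ into equal intervals $[\varrho-\rho,\varrho+\rho]$, with $\frac12c_1\ell^{-\theta}\le\rho\le c_1\ell^{-\theta}$. On at least half of them $Y$ decreases by at most $16\ell\rho$. For such an interval, choose $y\in\partial B_\varrho$ with $u(y)=j(\varrho)$. Then $u\ge u(y)-17\ell\rho$ in $B_\rho(y)$. With $K=18/c_0$, the function
\[
v=\frac{u(y+\rho\,\cdot)-u(y)+17\ell\rho}{K\ell\rho}
\]
is nonnegative in $B_1$, and $v(0)<c_0$. For small $c_1$ we have $K\ell\rho\le d/4$. Hence, on $\{v<1\}$,
\[
u\le m-d/4,\qquad\LL v\le\Lambda\rho(K\ell)^\theta(1+|Dv|^\gamma)\le\eps_*(1+|Dv|^\gamma).
\]
By Lemma \ref{growth}, the set $E=\{u\le m-d/4\}$ fills at least half of $B_\rho(y)$. Slicing these balls by spheres, we find that
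\[
\mathcal H^{N-1}(E\cap\partial B_\varrho)\ge c\rho^{N-1}
\]
for a set of radii $\varrho\in[t,2t]$ of measure at least $ct$.

\emph{Step 3: the energy of the tube.} Let $k=\min\{\gs,N-1\}$. Our assumption on $N$ gives $k\ge N-1-\gamma$. Therefore $W^{1,\gamma}(S^{N-1})$ embeds in $L^{\gamma(N-1)/k}$. For the radii found in Step 2,
\[
c\,d^\gamma(\rho/t)^{\gs}\le c\,d^\gamma(\rho/t)^k\le\fint_{\partial B_\varrho}\big(t^\gamma|Du|^\gamma+|u-m|^\gamma\big).
\]
Integrate in $\varrho$ and use \eqref{morrey} and \eqref{poinc}. We obtain $d^\gamma(\rho/t)^{\gs}\le C\delta t^{\gamma-\gs}$. Since $\theta\gs=\gamma$, the left-hand side is at least $(c_1/2)^{\gs}t^{\gamma-\gs}$. This is a contradiction for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By (G), we may assume that $u_n\rightharpoonup u$, that $Du_n\to Du$ a.e., and that $|Du_n|^\gamma\rightharpoonup|Du|^\gamma+\omega$. We may also assume that $\sigma_n=f_n+h_n\rightharpoonup\sigma$. Let $\mu''$ be the limit of $f_n''$.

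By (K2), there is a set of zero capacity that carries $\mu''$ and contains $\{W^1\sigma=\infty\}$. Outside this set, $t^{\gs-N}\sigma(\overline B_t(x))\to0$ as $t\to0$. By Egorov's theorem, it suffices to prove that $\omega(K)=0$ for each compact $K\subset\OO$ on which this convergence is uniform and for which $\mu''(K)=0$.

Fix $\eta>0$ and $\eps\le\eps_1$. Take $\delta$ from Lemma \ref{start}, with $\delta^{s-1}\le\eps$, and write $f_n'=g_n+e_n$ as in \eqref{ud}. Choose $R$ so small that:
\begin{itemize}
\item $W^{2R}g_n\le\eps$ for large $n$;
\item the closed $8R$-neighbourhood of $K$ lies in $\OO$ and has $\mu''$-measure less than $\eps$;
\item $\sigma(\overline B_t(x))\le c\delta t^{N-\gs}$ for $x\in K$ and $t\le6R$, where $c$ is a small constant.
\end{itemize}
Let $r$ be given by Lemma \ref{start}, and let $V$ be the open $r$-neighbourhood of $K$. There is a finite family of balls centred in $K$ such that every $B_t(x)$, with $x\in V$ and $r\le t\le R$, lies in one of them of radius between $3t$ and $6t$. Hence, for large $n$, $\sigma_n$ satisfies \eqref{morrey} at every $x\in V$. Thus \eqref{good2} holds on $V$, with $g=g_n$.

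Condition \eqref{good1} holds on the relatively closed set
\[
\mathcal G_n=\{x\in V:\ (e_n+f_n'')(B_t(x))\le\eta_1\sigma_n(B_t(x))\text{ for all }t\le r\}.
\]
By Besicovitch's theorem, $\sigma_n(V\setminus\mathcal G_n)\le C\eps$ for large $n$. Lemma \ref{level} now gives
\[
\omega(K)\le\liminf_{n\to\infty}\int_V(|Du_n|^\gamma-L^\gamma)^+\le C(M)(\eta+C_\eta\eps)+C\eps .
\]
Letting $\eps\to0$ and then $\eta\to0$, we get $\omega(K)=0$.

Finally, suppose that $f_n''=0$. By \eqref{ud}, Fatou's lemma and (K2), any weak limit of $f_n$ is a diffuse measure up to an error of arbitrarily small mass, so it is diffuse. By the equation and (K1), the corresponding limit of $h_n$ is diffuse too. Since $\omega\le\Lambda\sigma$, the measure $\omega$ is both diffuse and concentrated. Hence $\omega=0$, and $Du_n\to Du$ in $L^\gamma_{\rm loc}$.
\end{proof}

\section{Stability for $N\le1+\gamma+\gs$}\label{s_stab}

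Let $\Omega$ be a bounded $C^2$ domain and $\lambda>0$. We consider
\begin{equation}\label{neu}
\begin{cases}
\lambda u-\Delta_pu+|Du|^\gamma=\mu&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
A \emph{weak solution} is a function $u\in W^{1,\gamma}(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega|Du|^{p-2}Du\cdot D\varphi+\int_\Omega(\lambda u+|Du|^\gamma)\varphi=\int\varphi\,d\mu
\end{equation}
for all $\varphi\in C^1(\overline\Omega)$. This makes sense for signed measures on $\overline\Omega$. By (K1), a weak solution can exist only if $\mu$ is diffuse. For bounded data there is exactly one solution in $C^1(\overline\Omega)$, by Lemma \ref{bounded} below and (C).

\begin{thm}\label{stab}
Let $\gamma>p>1$ and $N\le1+\gamma+\gs$. Let $u_n\in C^1(\overline\Omega)$ solve \eqref{neu} with data $0\le f_n\in L^\infty(\Omega)$.
\begin{itemize}
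\item[(i)] If $(f_n)$ is uniformly diffuse, then $(u_n)$ is relatively compact in $W^{1,\gamma}(\Omega)$. If also $f_n\rightharpoonup\mu$ on $\overline\Omega$, every limit point is a weak solution with datum $\mu$.
\item[(ii)] Let $f_n$ be the restrictions to $\Omega$ of the mollifications of a finite measure $\mu\ge0$ on $\Omega$. Then every subsequence has a further subsequence along which $u_n$ converges weakly in $W^{1,\gamma}(\Omega)$ to a weak solution $u$ with datum $\mu_d$, and
\[
|Du_n|^\gamma\rightharpoonup|Du|^\gamma+\mu_c\quad\text{on }\overline\Omega .
\]
The convergence in $W^{1,\gamma}(\Omega)$ is strong if and only if $\mu$ is diffuse.
\end{itemize}
\end{thm}

\begin{rem}
Part (i) contains a maximal regularity statement at $q=1$: if $f_n\ge0$ is equi-integrable, then so is $|Du_n|^\gamma$. No convexity of $\Omega$ is required.
\end{rem}

\begin{lemma}\label{bounded}
Let $F(x,t)$ be a bounded Carath\'eodory function. In every dimension, problem \eqref{neu} with right-hand side $F(x,u)$ has a solution in $C^1(\overline\Omega)$.
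\end{lemma}

\begin{proof}
By (C), any $C^1$ solution satisfies $\lambda\|u\|_\infty\le\|F\|_\infty$. We claim that $\|Du\|_\infty$ is also bounded in terms of $\|F\|_\infty$.

Otherwise there are solutions $u_k$ and points $x_k$ with $P_k=\max|Du_k|=|Du_k(x_k)|\to\infty$. Rescale them to
\[
U_k(y)=P_k^{\theta-1}\big(u_k(x_k+P_k^{-\theta}y)-u_k(x_k)\big).
\]
By (R), a subsequence converges locally in $C^1$ to a solution of $-\Delta_pU+|DU|^\gamma=0$, either in $\R^N$ or in a half-space with the Neumann condition. In the second case we reflect evenly. Then $|DU|\le1=|e|$, where $e=DU(0)$. Near each point of $\{\partial_eU=1\}$ the function $U$ is smooth, and $\partial_eU$ solves a linear elliptic equation without zero-order term. By the strong maximum principle, this closed set is also open. Thus $DU\equiv e$, which contradicts the equation.

Let $T$ be the solution operator of $\lambda u-\Delta_pu=g$ with the Neumann condition. By (R), $T$ is compact from $L^\infty$ to $C^1(\overline\Omega)$. For $t\in[0,1]$, the fixed points of $v\mapsto T(tF(x,v)-|Dv|^\gamma)$ are bounded in $C^1(\overline\Omega)$. By (C), the only fixed point of $v\mapsto T(-t|Dv|^\gamma)$ is zero. These two homotopies show that the Leray--Schauder degree is one.
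\end{proof}

\begin{rem}[Reflection]\label{reflect}
Theorem \ref{local} applies up to a Neumann boundary. Parametrize a piece of $\partial\Omega$ by $\phi(y')$, let $\mathbf n(y')$ be the inner unit normal, and let $\varrho$ be a mollifier in $\R^{N-1}$. The map
\[
\Phi(y',t)=\phi(y')+t\int\mathbf n(y'-tz)\varrho(z)\,dz
\]
is a $C^2$ chart up to $t=0$, and $\partial_t\Phi(y',0)=\mathbf n(y')$. In this chart $\Delta_p$ takes the form \eqref{A}, with $J=|\det D\Phi|$ and $\mathbf M=(D\Phi^TD\Phi)^{-1}$. We have $\mathbf M_{iN}=0$ on $\{t=0\}$ for $i<N$, so the reflected coefficients are Lipschitz. The even extension of a $C^1$ solution is $C^1$. If the solution and the datum are nonnegative, it satisfies \eqref{H}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{stab}]
By (C), $u_n\ge0$. Taking $\varphi=1$ in \eqref{weak} gives $\int_\Omega(\lambda u_n+|Du_n|^\gamma)=\int_\Omega f_n$, so $(u_n)$ is bounded in $W^{1,\gamma}(\Omega)$. Part (i) follows from Theorem \ref{local} and Remark \ref{reflect}.

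For (ii), let $f_n'$ and $f_n''$ be the mollifications of $\mu_d$ and $\mu_c$, restricted to $\Omega$. By Lemma \ref{kato}, Theorem \ref{local} applies in each chart. Along a subsequence, $Du_n\to Du$ a.e. and $|Du_n|^\gamma\rightharpoonup|Du|^\gamma+\omega$ on $\overline\Omega$. By the Brezis--Lieb lemma \cite{BL}, $\omega$ is also the weak limit of $|Du_n-Du|^\gamma$. The conclusion of Theorem \ref{local} therefore transfers from the charts, and $\omega$ is concentrated.

Passing to the limit in \eqref{weak}, we see that $u$ is a weak solution with datum $\mu-\omega$. This measure must be diffuse. Hence $\mu_c-\omega$ is both diffuse and concentrated, and $\omega=\mu_c$.
\end{proof}

\section{Existence for all diffuse measures}\label{s_ex}

A weak solution of the Dirichlet problem for \eqref{model} is a function $u\in W^{1,\gamma}_0(\Omega)$ that satisfies \eqref{weak} for all $\varphi\in C^1_c(\Omega)$.

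\begin{thm}\label{exist}
Let $\gamma>p>1$, and let $\mu\ge0$ be a finite measure on $\Omega$. Consider either of the following problems for \eqref{model}:
\begin{itemize}
\item[(i)] the Neumann problem, with $\Omega$ a bounded $C^2$ domain and $\lambda>0$;
\item[(ii)] the Dirichlet problem, with $\Omega$ a bounded open set, $\lambda\ge0$ and $\gs\le N$.
\end{itemize}
The problem has a weak solution if and only if $\mu$ is diffuse. If $\mu$ is diffuse and $\gs\le N$, then for every $\eps>0$ there is a weak solution $u\in C(\overline\Omega)$ with $0\le u\le\eps$.
\end{thm}

Necessity follows from (K1). If $\gs>N$, sufficiency in (i) follows from Theorem \ref{stab}. We therefore assume that $\gs\le N$, so that points have zero capacity, and that $\mu$ is diffuse.

We treat both problems together. In case (i), put $\Omega'=\Omega$ and $S_0=\emptyset$. In case (ii), let $\Omega'$ be a ball containing $\overline\Omega$, and put $S_0=\overline{\Omega'}\setminus\Omega$.

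Let $\mu_0=0$ and $\mu_j=\mu|_{K_j}$, with $K_j\subset\Omega$ as in Lemma \ref{kato}. Then
\begin{equation}\label{muj}
\mu_j(B_r(x))\le C_jr^{N-\gs}\qquad\text{for all }x\text{ and }r\le1 .
\end{equation}
Let $f_{j,n}$ be the mollification of $\mu_j$ at scale $1/n$, and let $\lambda_n=\lambda+1/n$. We call a weak solution $v\in C^{0,\beta}(\overline{\Omega'})$ with datum $\mu_j$ \emph{admissible} if:
\begin{itemize}
\item $v=0$ on $S_0$ and $\int_{\Omega}|Dv|^\gamma\le\mu(\Omega)$;
\item along a subsequence, $v$ is the uniform limit of functions $0\le v_n\in C^1(\overline{\Omega'})$ that satisfy the Neumann condition on $\partial\Omega'$, have $\Delta_pv_n\in L^\infty$, and obey
\[
\lambda_nv_n-\Delta_pv_n+|Dv_n|^\gamma\le f_{j,n}.
\]
\end{itemize}
The zero function is admissible for $\mu_0$.

\begin{lemma}\label{pin}
Let $v$ be admissible for $\mu_j$. For every $\delta>0$ there is $w$, admissible for $\mu_{j+1}$, with $0\le w-v\le C\delta^\beta$. The constant $C$ does not depend on $\delta$.
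\end{lemma}

\begin{proof}
Let $S$ be a finite $\delta$-dense subset of $\overline{\Omega'}$, and let $V_n$ be the $1/n$-neighbourhood of $S\cup S_0$ in $\Omega'$. By Lemma \ref{bounded}, we can solve the Neumann problem in $\Omega'$ for
\begin{equation}\label{pen}
\lambda_nw_n-\Delta_pw_n+|Dw_n|^\gamma=f_{j+1,n}-n^{N+1}\mathbf 1_{V_n}\min\{1,(w_n-v_n)^+\}.
\end{equation}
The last term vanishes where $w_n<v_n$, so (C) gives $w_n\ge v_n\ge0$.

Test \eqref{pen} with $\zeta^{\gs}$, where $\zeta$ is a cutoff between $B_r(x)$ and $B_{2r}(x)$. Young's inequality gives
\begin{equation}\label{cacc}
\int_{B_r(x)\cap\Omega'}|Dw_n|^\gamma\le2f_{j+1,n}(B_{2r}(x))+Cr^{N-\gs}.
\end{equation}
By \eqref{muj} and Morrey's theorem, $[w_n]_{C^{0,\beta}(\overline{\Omega'})}$ is bounded independently of $n$ and $S$. Testing with $1$ gives
\[
\int_{\Omega'}|Dw_n|^\gamma+n^{N+1}\int_{V_n}\min\{1,w_n-v_n\}\le\mu(\Omega).
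\]
By equicontinuity, $w_n-v_n\to0$ at every point of $S\cup S_0$. Thus a subsequence converges uniformly to some $w\ge v$, with $w=v$ on $S\cup S_0$. In particular $w-v\le C\delta^\beta$. In case (ii), $w$ is continuous and vanishes on $\partial\Omega$, so $w\in W^{1,\gamma}_0(\Omega)$.

On compact subsets of $\overline{\Omega'}\setminus(S\cup S_0)$, the right-hand side of \eqref{pen} equals $f_{j+1,n}$ for large $n$. We apply Theorem \ref{local} there, using the second alternative in \eqref{D} and Remark \ref{reflect}. It shows that $w$ satisfies \eqref{weak}, with datum $\mu_{j+1}$, for all test functions that vanish near $S$.

Finally, take cutoffs $0\le\psi_k\le1$ that equal one near $S$ and tend to zero in $W^{1,\gs}$ and pointwise off $S$. Test with $(1-\psi_k)\varphi$ and let $k\to\infty$. Since $|Dw|^{p-1}\in L^s$ and $\mu_{j+1}(S)=0$, we obtain \eqref{weak} for every test function $\varphi$.
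\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
In case (i), let $\zeta_j=1$. In case (ii), let $\zeta_j\in C_c^1(\Omega)$ satisfy $0\le\zeta_j\le1$ and be eventually equal to one on each compact subset of $\Omega$. We construct admissible solutions $v^j$ for $\mu_j$ by induction, starting from $v^0=0$.

Given $v^j$, let $w^\delta$ be provided by Lemma \ref{pin}. As $\delta\to0$, $w^\delta\to v^j$ uniformly and weakly in $W^{1,\gamma}(\Omega)$. By (G), $Dw^\delta\to Dv^j$ a.e. along a subsequence. Subtract the two equations, tested with $\zeta_j$, and use the Brezis--Lieb lemma:
\[
\lim_{\delta\to0}\int_\Omega\zeta_j|Dw^\delta-Dv^j|^\gamma=\lim_{\delta\to0}\int_\Omega\zeta_j\big(|Dw^\delta|^\gamma-|Dv^j|^\gamma\big)=\int\zeta_j\,d(\mu_{j+1}-\mu_j).
\]
For $j\ge1$ the right-hand side is at most $2^{-j}$. We may therefore choose $v^{j+1}=w^\delta$ so that
\[
0\le v^{j+1}-v^j\le2^{-j-1}\eps\quad(j\ge0),\qquad\int_\Omega\zeta_j|Dv^{j+1}-Dv^j|^\gamma\le2^{1-j}\quad(j\ge1).
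\]
Then $v^j$ converges uniformly to a continuous function $u$ with $0\le u\le\eps$. In case (i) it converges in $W^{1,\gamma}(\Omega)$. In case (ii) it converges in $W^{1,\gamma}_{\rm loc}(\Omega)$ and weakly in $W^{1,\gamma}_0(\Omega)$. Since $\mu_j\to\mu$ in total variation, $u$ is a weak solution.
\end{proof}

\section{Loss of stability for $N>1+\gamma+\gs$}\label{s_count}

We return to problem \eqref{neu}, with $\Omega$ a bounded $C^2$ domain and $\lambda>0$.

\begin{thm}\label{counter}
Let $\gamma>p\ge2$ and $N>1+\gamma+\gs$. There are a function $0\le f\in L^1(\Omega)$, a nonzero diffuse measure $\omega\ge0$, and a uniformly diffuse sequence of bounded functions $f_n\rightharpoonup f+\omega$ with the following property. The corresponding solutions $u_n\in C^1(\overline\Omega)$ of \eqref{neu} converge uniformly to a weak solution with datum $f$. In particular, Theorem \ref{stab}(i) fails.
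\end{thm}

The measure $\omega$ lives on the tips of a tree of thin tubes. We first fix the geometry. Put
\[
b=\theta+1>2,\qquad\alpha=\beta/2,\qquad e=N-\gs+(\beta-\alpha)\theta(N-1-\gamma-\gs).
\]
By assumption $e>N-\gs$. Choose $\varsigma$ with $N-\gs<\varsigma<\min\{e,N-1\}$, and set
\[
\tau=2^{-(N-1)/\varsigma}<\tfrac12,\qquad t_k=\tau^k,\qquad d_k=t_k^\alpha .
\]
Let $k_0$ be large. Start from a cube $Q_0\subset\R^{N-1}$ of side $t_{k_0-1}$, and repeatedly replace each cube by its $2^{N-1}$ corner cubes of relative size $\tau$. Generation $k$ consists of at most $t_k^{-\varsigma}$ cubes of side $t_k$. Let $\omega$ be the natural probability measure on the limiting Cantor set $\mathcal C\subset\{x_N=0\}$. It satisfies $\omega(B_r)\le C(k_0)r^\varsigma$, so it is diffuse by (K2). After a translation, the whole construction takes place in a small ball inside $\Omega$.

For a cube $Q$ of generation $k$, let $x_Q=(\text{centre of }Q,\,t_k)$. If $k\ge k_0$, let $Q'$ be the parent of $Q$, and let $I_Q$ be the segment from $x_{Q'}$ to $x_Q$. Let $l_Q$ be the affine function with gradient parallel to $I_Q$ such that
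\[
l_Q(x_Q)=-d_k,\qquad l_Q(x_{Q'})=-\tfrac12(d_k+d_{k-1}).
\]
Its slope is $P_k=c\,t_k^{\alpha-1}$.

For a small constant $c_*$, the solution of $\Psi''=c_*(P_k^b+(\Psi')^b)$ with $\Psi(0)=\Psi'(0)=0$ has a derivative that blows up at a radius $\rho_k=CP_k^{-\theta}$. Since $b>2$, we have $\Psi\le CP_k^{2-b}=o(d_k)$ on $[0,\rho_k)$. Put $G_k=2d_{k-1}/\rho_k$. Let $\Psi_k$ follow $\Psi$ until $\Psi'=G_k$, and continue it linearly. As $\theta(1-\alpha)>1$,
\begin{equation}\label{scales}
\rho_k=o(t_k),\qquad2\rho_k\le\rho_{k-1},\qquad P_k=o(G_k),\qquad G_k^\gamma\rho_k^{N-1}t_k\le Ct_k^e .
\end{equation}
Define the tube and its profile by
\[
T_Q=\{\dist(\cdot,I_Q)<2\rho_k\},\qquad W_Q=l_Q+\Psi_k(\dist(\cdot,I_Q)).
\]
We call $\{\dist(\cdot,I_Q)\le\rho_k\}$ the \emph{core} of $T_Q$. A ball $B_{t/2}(x)$ with $x_N=t>0$ meets a bounded number of tubes, all with $t_k$ comparable to $t$. Set
\[
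F_n=\sum_{k_0\le k\le n}\ \sum_{Q\text{ of generation }k}G_k^\gamma\mathbf 1_{T_Q},\qquad\mathcal R=\overline B_{\rho_{k_0}}(x_{Q_0}).
\]
By \eqref{scales} and $e>\varsigma$, the function $\sup_nF_n$ is integrable.

\begin{lemma}\label{tree}
There are functions $v_n\le0$ in $W^{2,\infty}(\R^N)$, with $v_{k_0-1}=0$, that have the following properties. Here $g_n=-\Delta_pv_n+|Dv_n|^\gamma$, and $C$ is independent of $n$ and of large $k_0$.
\begin{itemize}
\item[(a)] $v_n=v_{n-1}$ outside the tubes of generation $n$, and $|v_n-v_{n-1}|\le Cd_n$.
\item[(b)] For $Q$ of generation $k\le n$, we have $v_n(x_Q)\le-d_k$, and $v_n\le-d_k/2$ in the core of $T_Q$.
\item[(c)] $|Dv_n|^\gamma+|g_n|\le CF_n$.
\item[(d)] Almost everywhere outside $\mathcal R$, $g_n\ge0$ and $|Dv_n|^p\le C|v_n|g_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Define the convex Pucci operator and an auxiliary operator by
\[
\mathcal P(X)=\max\{\operatorname{tr}(\mathbf aX):I\le\mathbf a\le(p-1)I\},\qquad\mathcal F(v)=-\mathcal P(D^2v)+\tfrac12|Dv|^b .
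\]
Then
\begin{equation}\label{pucci}
-\Delta_pv+|Dv|^\gamma\ge|Dv|^{p-2}\big(\mathcal F(v)+\tfrac12|Dv|^b\big).
\end{equation}
On $T_Q$ put $q_Q=\max\{P_k,\Psi_k'(\dist(\cdot,I_Q))\}$. Both $\Psi_k''(r)$ and $\Psi_k'(r)/r$ lie between $0$ and $c_*(P_k^b+\Psi_k'(r)^b)$. Hence $0\le D^2W_Q\le2c_*q_Q^bI$.

The gradients of the two summands of $W_Q$ have nonnegative scalar product, except in the cap at $x_{Q'}$. In that cap, outside the core, $\Psi_k'=G_k\ge2P_k$. So $|DW_Q|\ge q_Q/2$ on $T_Q\setminus\overline B_{\rho_k}(x_{Q'})$. For small $c_*$ it follows that
\begin{equation}\label{FW}
\mathcal F(W_Q)\ge c_1q_Q^b\quad\text{on }T_Q\setminus\overline B_{\rho_k}(x_{Q'}),\qquad c_1=2^{-b-2}.
\end{equation}

We add the tubes one at a time, in order of generation, by a regularized minimum as in \cite{Rich}. Let $\delta_k=c\,G_k^{2-b}=o(d_k)$. On $T_Q$ we replace the current function $v$ by
\[
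\tilde v=\min\{v,W_Q\}-\frac{\big((\delta_k-|v-W_Q|)^+\big)^2}{4\delta_k}.
\]
Near $\partial T_Q$ we have $W_Q>\delta_k$, so $\tilde v=v$ there. If $k>k_0$, then on $\overline B_{\rho_k}(x_{Q'})$ we have $v\le W_{Q'}<W_Q-\delta_k$, so $\tilde v=v$ there as well.

On $\{|v-W_Q|<\delta_k\}$, put $\pi=\frac12+\frac{v-W_Q}{2\delta_k}$ and $\xi=DW_Q-Dv$. Then
\[
D\tilde v=\pi DW_Q+(1-\pi)Dv,\qquad D^2\tilde v=\pi D^2W_Q+(1-\pi)D^2v-\frac{\xi\otimes\xi}{2\delta_k}.
\]
Together with the bounded overlap, this gives (a) and (b). It also gives $|Dv_n|\le CG_k$ and $|D^2v_n|\le CG_k^b$ at heights comparable to $t_k$, and hence (c).

The Hessian of $|\cdot|^b$ is at most $CG_k^{b-2}$ on the relevant set of gradients. So, if the constant $c$ in $\delta_k$ is small,
\[
\mathcal F(\tilde v)\ge\pi\mathcal F(W_Q)+(1-\pi)\mathcal F(v)+G_k^{b-2}|\xi|^2 .
\]
Almost everywhere on $\{v=0\}$ we have $\mathcal F(v)=0$ and $\xi=DW_Q$. Using \eqref{FW}, we obtain by induction
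\begin{equation}\label{Fv}
\mathcal F(v_n)(x)\ge c_1\min\{q_Q(x)^b:x\in T_Q\}\quad\text{a.e. in }\{v_n<0\}\setminus\mathcal R,
\end{equation}
where the minimum is over the tubes added so far.

By \eqref{pucci}, part (d) follows once we show that $|Dv_n|^2/|v_n|\le C(\mathcal F(v_n)+|Dv_n|^b)$ on this set. Let $x_N$ be comparable to $t_k$. If $x$ lies in a core, then $|v_n|\ge cd_k$, and Young's inequality gives
\[
|Dv_n|^2/d_k\le|Dv_n|^b+d_k^{-b/(b-2)}\le|Dv_n|^b+CP_k^b .
\]
This suffices, by \eqref{Fv}. If $x$ lies in no core, then \eqref{Fv} gives $\mathcal F(v_n)\ge cG_k^b$. Since $v_n\le0$, Taylor's formula in the direction $Dv_n$, with step $|Dv_n|/(CG_k^b)=o(t_k)$, gives $|Dv_n|^2\le CG_k^b|v_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
On $\mathcal R$, the functions $v_n$ do not depend on $n\ge k_0$. So, once $k_0$ is fixed, there is a constant $K$ such that $\hat f_n=\lambda(K+v_n)+g_n\ge0$ for all $n$. By (a), (c) and dominated convergence, $v_n\to v$ uniformly and in $W^{1,\gamma}$, and $\hat f_n\to f$ in $L^1$. Hence $K+v$ is a weak solution of \eqref{neu} with datum $f$.

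Let $\omega_n$ be the mollification of $\omega$ at scale $t_n/2$, and put $f_n=\hat f_n+\omega_n$. This sequence is uniformly diffuse and converges weakly to $f+\omega$. By (C), the corresponding solutions satisfy $u_n\ge K+v_n$. It remains to prove an upper bound.

\emph{Step 1: oscillation near a tip.} Let $Q$ be of generation $n$, and consider balls $B_r$ contained in $B_{Ct_n}(x_Q)$. Their doubles meet boundedly many tubes of generation at most $n$, all of size comparable to $t_n$. Thus $F_n(B_{2r})\le CG_n^\gamma\min\{r^N,\rho_n^{N-1}r\}$. Also $\omega_n(B_{2r})\le Cr^{N-\gs}$. The estimate \eqref{cacc}, applied to $u_n$, gives
\[
r\Big(\fint_{B_r}|Du_n|^\gamma\Big)^{1/\gamma}\le Cr^\beta+Cd_n\min\Big\{\frac r{\rho_n},\ \Big(\frac{\rho_n}r\Big)^{\frac{N-1-\gamma}\gamma}\Big\}.
\]
Summing over dyadic radii, we get
\begin{equation}\label{osctip}
|u_n(y)-u_n(x_Q)|\le Cd_n\qquad\text{if }|y-x_Q|\le Nt_n .
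\end{equation}

\emph{Step 2: a supersolution with deeper tubes.} For small $\eta>0$ define
\[
\Xi(t)=-\int_t^0(d_n-r)^{-\eta}\,dr\quad(t\le0),\qquad z_n=K+\Xi(v_n).
\]
On the range of $v_n$ we have $|\Xi(t)-t|\le2\eta$, $\Xi'\ge(Cd_{k_0})^{-\eta}\ge1$ and $\Xi''(t)\le\eta\,\Xi'(t)/|t|$. Outside $\mathcal R$, part (d) gives
\[
-\Delta_pz_n+|Dz_n|^\gamma\ge(\Xi')^{p-1}(1-C\eta)g_n\ge g_n .
\]
The last inequality holds for all small $\eta$ if $k_0$ was chosen large, because $C$ does not depend on $k_0$. On $\mathcal R$ we have $v_n\le-d_{k_0}/2$, so $\Xi'-1$ and $\Xi''$ are $O(\eta)$ there. Consequently
\[
\lambda z_n-\Delta_pz_n+|Dz_n|^\gamma\ge\hat f_n-C'\eta\quad\text{in }\Omega,
\]
with $C'$ independent of $n$ and $\eta$.

\emph{Step 3: comparison.} Suppose that $\max(u_n-z_n)>C'\eta/\lambda$. By (C), the maximum is attained at some point $y\in\operatorname{supp}\omega_n$. There $v_n(y)=0$. Choose $Q$ of generation $n$ with $|y-x_Q|\le Nt_n$. By (b) and \eqref{osctip},
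\[
(u_n-z_n)(x_Q)-(u_n-z_n)(y)\ge d_n(2d_n)^{-\eta}-Cd_n .
\]
This is positive for large $n$, a contradiction. Therefore $\limsup_n\max(u_n-K-v_n)\le(2+C'/\lambda)\eta$. Letting $\eta\to0$ shows that $u_n\to K+v$ uniformly.
\end{proof}

\section{Final remarks}

\begin{rem}
Adding a constant $c$ to a solution of \eqref{neu} adds $\lambda c$ to the datum. Hence the solvability criterion of Theorem \ref{exist}(i) also covers signed measures whose negative part is a bounded function. For general signed measures diffuseness is not sufficient, because of the capacitary obstruction in \cite{HMV,BGV}. We do not address that case.
\end{rem}

\begin{rem}
If $\gs\le N$ and $\mu\ne0$ is diffuse, Theorem \ref{exist} provides infinitely many weak solutions. We do not claim that they are limits of solutions with mollified data. When $N\le1+\gamma+\gs$, Theorem \ref{stab} provides solutions of the Neumann problem that are such limits. We have not proved that the limit is independent of the subsequence.
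\end{rem}

\begin{rem}
Theorem \ref{local} uses only the two-sided bound in \eqref{H}. It therefore applies to Hamiltonians $H(x,Du)$ comparable to $|Du|^\gamma$, with no convexity in $Du$ and no continuity in $x$.
\end{rem}

\begin{rem}
In Theorem \ref{counter}, the assumption $p\ge2$ ensures that $\Delta_p$ maps $W^{2,\infty}$ into $L^\infty$. We expect the threshold $1+\gamma+\gs$ to be sharp for $1<p<2$ as well, but this is not proved here.
\end{rem}

\end{document}
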